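\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\pf{\noindent{\bf Proof. }}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\1{{\bf 1}}
\def\sK{{\cal K}}
\def\R{{\mathbb R}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\DeclareMathOperator{\Log}{Log}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the heat kernel estimates for the\\
fractional Laplacian with supercritical killings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cho and Song proved two-sided estimates for the heat kernel and the Green function of
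$-(-\Delta)^{\alpha/2}-\kappa$, for a class of potentials $\kappa$ containing $b|x|^{-\beta}$ with
$b>0$ and $\beta>\alpha$. We give a short proof of these estimates for their whole class, all
$d\ge1$ and all $\alpha\in(0,2)$. It rests on a pair of bounds that hold for every non-negative
potential at all times. The only heat kernel estimate taken from the literature is the one for the
free stable process.
\end{abstract}

\section{Introduction}\label{s:1}

Let $d\ge1$ and $\alpha\in(0,2)$, and let $Y$ be the isotropic $\alpha$-stable process in $\R^d$,
with generator $L=-(-\Delta)^{\alpha/2}$. A Borel function $\kappa\ge0$, the killing potential,
defines the Feynman--Kac semigroup
\[
P_tf(x)=\E_x[e_tf(Y_t)],\qquad e_t:=\exp\Big(-\int_0^t\kappa(Y_s)\,ds\Big).
\]
We write $p(t,x,y)$ for its density and $G(x,y)=\int_0^\infty p(t,x,y)\,dt$ for its Green function.
The notation $f\lesssim g$ means $f\le Cg$ for a constant $C$, and $f\asymp g$ means
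$f\lesssim g\lesssim f$. By \cite{BG60}, the transition density $q$ of $Y$ satisfies
\begin{equation}\label{e:free}
q(t,x,y)\asymp \wt q(t,x,y):=\frac{t}{(t^{1/\alpha}\vee|x-y|)^{d+\alpha}},
\qquad t>0,\ x,y\in\R^d .
\end{equation}

For $\kappa(x)=b|x|^{-\beta}$ with $b,\beta>0$ there are three regimes. If $\beta<\alpha\wedge d$,
then $\kappa$ is in the Kato class and $p\asymp q$ for bounded times \cite{Song06}. In the critical
case $\beta=\alpha<d$, the kernel acquires a power of $1\wedge|x|/t^{1/\alpha}$ in each variable
\cite{CKSV,JW}; see \cite{BGJP} for the opposite sign. The supercritical case $\beta>\alpha$ was
settled by Cho and Song \cite{CS}, and its Brownian counterpart was then treated in \cite{CKS25}.
Our aim is a new proof of the main theorem of \cite{CS}, which we now recall. Put
$\R^d_0:=\R^d\setminus\{0\}$ and $\Log r:=\log(e-1+r)$, and interpret $1/0$ as $\infty$.

\begin{thm}[{\cite[Theorem 1.1]{CS}}]\label{t:main}
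Let $\kappa(x)=b|x|^{-\beta}$ with $b>0$ and $\beta>\alpha$. Let $x,y\in\R^d_0$ and $r=|x-y|$.

\smallskip\noindent
(i) {\rm\bf(Small time estimates)} Set
\[
E_\lambda:=\Big(1\wedge\frac{|x|^\beta}{t}\Big)\Big(1\wedge\frac{|y|^\beta}{t}\Big)
\bigg[e^{-\lambda t/(|x|\vee|y|)^\beta}\,\wt q(t,x,y)+\frac{t^2}{(t^{1/\beta}\vee r)^{d+2\alpha}}\bigg].
\]
There are $\lambda_1,\lambda_2>0$, depending only on $\beta$ and $b$, such that
$E_{\lambda_2}\lesssim p(t,x,y)\lesssim E_{\lambda_1}$ for every $T>0$ and $t\in(0,T]$.

\smallskip\noindent
(ii) {\rm\bf(Large time estimates)} For $t\ge2$ we have $p(t,x,y)\asymp H_t(x)H_t(y)\,\wt q(t,x,y)$, where
\begin{equation}\label{e:H}
H_t(z):=\begin{cases}
1\wedge|z|^\beta&\text{if }d>\alpha,\\[3pt]
1\wedge\dfrac{|z|^\beta\wedge|z|^{\alpha-1}}{t^{(\alpha-1)/\alpha}}&\text{if }d=1<\alpha,\\[9pt]
1\wedge\dfrac{|z|^\beta\wedge\Log|z|}{\Log t}&\text{if }d=1=\alpha.
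\end{cases}
\end{equation}

\noindent
(iii) {\rm\bf(Green function estimates)} We have $G(x,y)\asymp F_r(x)F_r(y)$, where
\begin{equation}\label{e:F}
F_r(z):=\Big(1\wedge\frac{|z|^\beta\wedge1}{(r\wedge1)^\alpha}\Big)\times
\begin{cases}
r^{(\alpha-d)/2}&\text{if }d>\alpha,\\[3pt]
\Big(1\wedge\dfrac{|z|\vee1}{r\vee1}\Big)^{\alpha-1}
\big((|z|^\beta\wedge|z|^\alpha)\vee r^\alpha\big)^{\frac{\alpha-1}{2\alpha}}&\text{if }d=1<\alpha,\\[9pt]
\Big[\Big(1\wedge\dfrac{\Log|z|}{\Log r}\Big)\Log\dfrac{|z|^\beta\wedge|z|}{r\wedge1}\Big]^{1/2}
&\text{if }d=1=\alpha.
\end{cases}
\end{equation}
The comparison constants depend only on $d,\alpha,\beta,b$ and, in (i), on $T$.
\end{thm}

The proof in \cite{CS} is the only earlier one known to us. It uses the sharp Dirichlet heat kernel
estimates for balls and their complements \cite{BGR10,CKS10}, a dyadic decomposition according to the
running maximum of the path, and a perturbation series controlled by the 3P inequality in three
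separate cases. For $d=1=\alpha$ it also needs an infinite iteration with iterated logarithms.
None of these is used here. We work instead with the averaged survival probability
\[
S(t,x):=\frac1t\int_0^tP_s1(x)\,ds .
\]
Proposition \ref{p:general} shows that, for \emph{every} $\kappa\ge0$ and $t>0$,
\begin{equation}\label{e:intro}
p(t,x,y)\lesssim S(t,x)S(t,y)\int_{\R^d}\wt q(t,x,z)\,e^{-t\kappa(z)/3}\,\wt q(t,z,y)\,dz,
\end{equation}
and gives a lower bound of the same shape. The two terms in Theorem \ref{t:main}(i) come from the
parts of this integral inside and outside the ball $B(0,2(|x|\vee|y|))$. It remains to estimate $S$.
For small times we integrate Dynkin's formula over the dilates of one cutoff function. For large
times we evaluate $P_t\ell$ in two ways, for an explicit function $\ell$. This handles the three
cases of (ii) together.

Several ideas are borrowed. Factorizing a heat kernel through survival probabilities goes back to
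\cite{Var,BGR10}, and was done for critical killings in \cite{CKSV}. The path decomposition in
Lemma \ref{l:one} is that of \cite[Lemma 2]{BGR10}, and the cutoff argument for exit probabilities
is as in \cite{BKK08}. Applying Jensen's inequality to the time integral in $e_t$ is due to Symanzik
\cite{Sym}. An integral like the one in \eqref{e:intro} occurs in the large time estimates of Kaleta
and Schilling \cite{KS} for confining potentials. The use of a barrier comparable to $1/\kappa$ near
the origin comes from \cite{CS}, although we build it differently. Sub- and supersolutions made of
two powers are a standard device, and invariant functions are used to estimate the mass of a heat
kernel in \cite{BGJP,JW}. What we add is the combination of these tools in Proposition
\ref{p:general}, which needs no hypothesis on $\kappa$, and the short route from there to the theorem.

Like \cite{CS}, we treat more general potentials. Fix $\beta_2\ge\beta_1>\alpha$, $\Lambda\ge1$ and a
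continuous, strictly increasing $\psi:(0,\infty)\to(0,\infty)$ with $\psi(1)=1$ and
\begin{equation}\label{e:psi}
\Lambda^{-1}(v/u)^{\beta_1}\le\psi(v)/\psi(u)\le\Lambda(v/u)^{\beta_2},\qquad0<u\le v.
\end{equation}

\begin{defn}[\cite{CS}]\rm
Let $\kappa\ge0$ be Borel, with $\Lambda^{-1}\le\kappa(x)\psi(|x|)\le\Lambda$ for $0<|x|\le1$. We write
$\kappa\in\sK^0_\alpha(\psi,\Lambda)$ if $\kappa(x)\le\Lambda$ for $|x|\ge1$, and
$\kappa\in\sK_\alpha(\psi,\Lambda)$ if $\kappa(x)\le\Lambda/\psi(|x|)$ for $|x|\ge1$.
\end{defn}

Theorems \ref{t:small}, \ref{t:large} and \ref{t:green} below are the general results with the same
numbers in \cite{CS}. Theorem \ref{t:main} is their special case $\psi(u)=u^\beta$,
$\beta_1=\beta_2=\beta$, $\Lambda=b\vee b^{-1}$.

Section \ref{s:2} contains the bounds for arbitrary potentials. Sections \ref{s:3} and \ref{s:4} deal
with small times, Sections \ref{s:5} and \ref{s:6} with large times, and Section \ref{s:7} with the
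Green function.

\section{Preliminaries}\label{s:2}

In this section $\kappa:\R^d\to[0,\infty)$ is any Borel function, and constants depend only on $d$
and $\alpha$. The value $\kappa(0)$ plays no role, since $Y$ spends zero time at the origin.

The semigroup $(P_t)$ is symmetric and dominated by that of $Y$. As in \cite{CS}, $p$ denotes the
version of the density that is symmetric and satisfies the Chapman--Kolmogorov equation at every
point. It is unique, because $p(2t,x,y)=\int p(t,x,z)p(t,y,z)\,dz$, and it satisfies $p\le q$.
Since $P_s1$ is non-increasing in $s$,
\begin{equation}\label{e:S}
P_t1\le S(t,\cdot),\qquad S(t,\cdot)\le S(s,\cdot)\le (t/s)\,S(t,\cdot)\quad\text{for }0<s\le t.
\end{equation}

\subsection{Some properties of $Y$}

If $s\asymp t$ and $|z-y|\lesssim t^{1/\alpha}$, then $\wt q(s,x,z)\asymp\wt q(t,x,y)$. We use this
without comment. With \eqref{e:free} it gives
\begin{equation}\label{e:CK}
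\int_{\R^d}\wt q(t,x,z)\,\wt q(t,z,y)\,dz\asymp\wt q(t,x,y).
\end{equation}
Choose $K\ge1$ with $\P_0(\sup_{s\le1}|Y_s|<K)\ge1/2$, and put
\[
a_t:=Kt^{1/\alpha},\qquad\kappa^*_t(z):=\sup_{B(z,a_t)}\kappa,\qquad
\overline\kappa(R):=\sup_{|z|\ge R}\kappa(z).
\]
By scaling, $Y$ stays in $B(Y_0,a_t)$ up to time $t$ with probability at least $1/2$. Hence
\begin{equation}\label{e:stay}
P_s\1_{B(z,a_t)}(z)\ge\tfrac12e^{-t\kappa^*_t(z)},\qquad0\le s\le t.
\end{equation}

Let $\nu(z)=c_{d,\alpha}|z|^{-d-\alpha}$ be the L\'evy density, so that
$Lf(x)=\mathrm{p.v.}\int(f(z)-f(x))\nu(z-x)\,dz$. The L\'evy system (compensation) formula
\cite{Ber} states that, for non-negative predictable $\Phi$,
\begin{equation}\label{e:LS}
\E_x\sum_{s:\,Y_s\ne Y_{s-}}\Phi(s,Y_s)=\E_x\int_0^\infty\!\!\int_{\R^d}\Phi(s,v)\,\nu(v-Y_s)\,dv\,ds.
\end{equation}
Fix a smooth $\eta:\R^d\to[0,1]$ that vanishes on $B(0,1/2)$ and equals $1$ off $B(0,1)$, and let
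$\eta_u:=\eta(\cdot/u)$. By scaling, $|L\eta_u|\lesssim u^{-\alpha}$.

For bounded $\kappa$, $f\in C_b^2$ and a bounded stopping time $\tau$, Dynkin's formula reads
\[
\E_x[e_\tau f(Y_\tau)]=f(x)+\E_x\int_0^\tau e_s(Lf-\kappa f)(Y_s)\,ds.
\]
Applying it to $\kappa\wedge n$ and letting $n\to\infty$, we get for general $\kappa$ that
\begin{align}
\E_x[e_\tau f(Y_\tau)]&\le f(x)+\E_x\int_0^\tau e_sLf(Y_s)\,ds&&\text{if }f\ge0,\label{e:D1}\\
P_tf&=f+\int_0^tP_s(Lf-\kappa f)\,ds&&\text{if $\kappa$ is bounded on $\operatorname{supp}f$}.\label{e:D2}
\end{align}
In \eqref{e:D2} it is enough that $f\in C^2$ and its first two derivatives are $O(1+|x|^{\alpha/2})$.
Indeed, $f_n:=(1-\eta_n)f$ and $Lf_n$ are then $O(1+|x|^{\alpha/2})$ uniformly in $n$, and converge
pointwise to $f$ and $Lf$. So dominated convergence applies by \eqref{e:free}.

Finally we recall a classical computation. For $-d<\gamma<\alpha$, $x\ne0$ and a unit vector $\omega$,
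\begin{equation}\label{e:power}
L|\cdot|^\gamma(x)=c(\gamma)|x|^{\gamma-\alpha},\qquad
c(\gamma)=\int_{|z|<1}(|z|^\gamma-1)(1-|z|^{\alpha-d-\gamma})\,\nu(z-\omega)\,dz.
\end{equation}
To see this, scale to $x=\omega$ and substitute $z\mapsto z/|z|^2$ in the integral over $|z|>1$.
(The substitution distorts the excluded ball $B(\omega,\eps)$, at a cost $O(\eps^{2-\alpha})$.)
The integrand has constant sign, so $c(\gamma)=0$ exactly when $\gamma\in\{0,\alpha-d\}$. The same
substitution gives $L\log|\cdot|=0$ off the origin when $d=1=\alpha$.

\subsection{Estimates for an arbitrary potential}

\begin{lem}\label{l:one}
Let $t>0$ and $x\in\R^d$. For almost every $z$,
\begin{align}
p(t,x,z)&\lesssim S(t,x)\,\wt q(t,x,z),\label{e:one-u}\\
p(t,x,z)&\gtrsim S(t,x)\,\wt q(t,x,z)\,e^{-t\kappa_t^*(z)}\qquad\text{if }|z-x|>4a_t.\label{e:one-l}
\end{align}
\end{lem}

\pf Let $\tau$ be the exit time of $Y$ from $B(x,a_t)$, and let $I:=\E_x\int_0^{\tau\wedge t}e_s\,ds$.
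Applying \eqref{e:D1} to $\eta_{a_t}(\cdot-x)$ at time $\tau\wedge t$ gives
$\E_x[e_\tau;\tau<t]\lesssim I/t$. Since $I\le tS(t,x)\le I+t\,\E_x[e_\tau;\tau<t]$, it follows that
\begin{equation}\label{e:exit}
I\asymp tS(t,x),\qquad\E_x[e_\tau;\tau<t]\lesssim S(t,x).
\end{equation}
The Chapman--Kolmogorov equation and \eqref{e:S} give
$p(t,x,z)\lesssim t^{-d/\alpha}P_{t/2}1(x)\lesssim t^{-d/\alpha}S(t,x)$. This is \eqref{e:one-u} when
$r:=|z-x|\le4a_t$.

Almost surely $Y$ does not jump at time $t$. So the strong Markov property gives, for almost every
$z$ with $r>4a_t$,
\[
p(t,x,z)=\E_x[e_\tau\,p(t-\tau,Y_\tau,z);\tau<t]=I_1+I_2,
\]
where $I_1$ and $I_2$ are the contributions of $Y_\tau\notin V$ and $Y_\tau\in V$, with $V:=B(z,r/2)$.
By \eqref{e:free} and \eqref{e:exit}, $I_1\lesssim S(t,x)\,t\,r^{-d-\alpha}$. For $s<\tau$ and $v\in V$
we have $r/4\le|v-Y_s|\le2r$. Hence \eqref{e:LS} and the symmetry of $p$ yield
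\[
I_2=\E_x\int_0^{\tau\wedge t}\!e_s\int_V\nu(v-Y_s)\,p(t-s,v,z)\,dv\,ds
\asymp r^{-d-\alpha}\,\E_x\int_0^{\tau\wedge t}e_s\,P_{t-s}\1_V(z)\,ds.
\]
By \eqref{e:stay}, $\frac12e^{-t\kappa_t^*(z)}\le P_{t-s}\1_V(z)\le1$. Both bounds now follow from
$I\asymp tS(t,x)$. \qed

\begin{prop}\label{p:general}
For all $t>0$ and $x,y\in\R^d$,
\begin{align}
p(t,x,y)&\lesssim S(t,x)S(t,y)\int_{\R^d}\wt q(t,x,z)\,e^{-t\kappa(z)/3}\,\wt q(t,z,y)\,dz,\label{e:U}\\
p(t,x,y)&\gtrsim S(t,x)S(t,y)\int_{|z-x|\wedge|z-y|>4a_t}\wt q(t,x,z)\,e^{-t\kappa_t^*(z)}\,\wt q(t,z,y)\,dz.
\label{e:L}
\end{align}
\end{prop}

\pf For \eqref{e:L}, insert \eqref{e:one-l} twice in $p(t,x,y)=\int p(t/2,x,z)p(t/2,y,z)\,dz$ and use
\eqref{e:S}.

For \eqref{e:U}, let $u=t/3$ and write $p(t,x,y)=\iint p(u,x,v)p(u,v,w)p(u,y,w)\,dv\,dw$. Apply
\eqref{e:one-u} and \eqref{e:S} to the two outer factors. This bounds $p(t,x,y)$ by a constant
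multiple of $S(t,x)S(t,y)$ times
\begin{align*}
\iint q(u,x,v)p(u,v,w)q(u,w,y)\,dv\,dw
&=\E_x\Big[e^{-\int_u^{2u}\kappa(Y_s)ds}\,q(u,Y_{2u},y)\Big]\\
&\le\frac1u\int_u^{2u}\E_x\big[e^{-u\kappa(Y_s)}\,q(u,Y_{2u},y)\big]\,ds\\
&=\frac1u\int_u^{2u}\!\!\int_{\R^d}q(s,x,z)\,e^{-u\kappa(z)}\,q(t-s,z,y)\,dz\,ds,
\end{align*}
where the inequality is Jensen's. Both $s$ and $t-s$ lie in $[t/3,2t/3]$, so \eqref{e:U} follows. \qed

\begin{cor}\label{c:general}
For all $t>0$ and $0<|x|\le|y|$,
\[
e^{-t\overline\kappa(|y|+a_t)}S(t,x)S(t,y)\,\wt q(t,x,y)\lesssim p(t,x,y)\lesssim S(t,x)S(t,y)\,\wt q(t,x,y).
\]
\end{cor}

\pf The upper bound follows from \eqref{e:U} and \eqref{e:CK}. For the lower bound, restrict
\eqref{e:L} to the ball of radius $a_t$ about $y+5a_ty/|y|$. Its points satisfy $|z|>|y|+4a_t$ and
$|z-y|<6a_t$. Hence $\kappa^*_t(z)\le\overline\kappa(|y|+a_t)$ and
$\wt q(t,x,z)\,\wt q(t,z,y)\asymp t^{-d/\alpha}\,\wt q(t,x,y)$ there. \qed

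\section{Survival probability estimates}\label{s:3}

From now on constants may also depend on $\beta_1,\beta_2,\Lambda$, and on $T$ when $t\le T$ is assumed.

\begin{prop}\label{p:S-small}
If $\kappa\in\sK^0_\alpha(\psi,\Lambda)$, then $S(t,x)\asymp1\wedge(\psi(|x|)/t)$ for $0<t\le T$ and
$x\in\R^d_0$.
\end{prop}

\pf By \eqref{e:S} we may assume $t\le1$. Let $u=|x|\wedge1$ and
$s=t\wedge\big(\Lambda^{-1}(2K)^{-\alpha}\psi(u)\big)$. Since $\psi(u)\le\Lambda u^\alpha$, we have
$a_s\le u/2$. Therefore $s\kappa_s^*(x)\le\Lambda\psi(u)/\psi(u/2)\lesssim1$, and \eqref{e:stay} gives
the lower bound:
\[
tS(t,x)\ge sP_s1(x)\gtrsim s\asymp t\wedge\psi(|x|).
\]

For the upper bound, let $\delta\in(0,1]$, $\mu:=1/\psi(\delta)$ and
\[
\Psi(z):=\int_0^\delta\eta_u(z)\,\psi(u)\,\frac{du}u,\qquad M:=\int_0^te^{-\mu s}P_s1(x)\,ds .
\]
By \eqref{e:psi}, $\int_0^v\psi(u)u^{-1}du\asymp\psi(v)$. Thus $\Psi(z)\asymp\psi(|z|\wedge\delta)$ and
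$(\kappa+\mu)\Psi\ge c_1>0$ on $\R^d_0$, with constants independent of $\delta$. Formula \eqref{e:D2},
for the potential $\kappa+\mu$ and the function $\eta_u$, gives
\[
\int_0^te^{-\mu s}P_s\big((\kappa+\mu)\eta_u\big)(x)\,ds\le\eta_u(x)+c_2u^{-\alpha}M .
\]
Integrate this against $\psi(u)u^{-1}du$ over $(0,\delta)$. Since $\psi(u)\le\Lambda u^{\beta_1}$ and
$\beta_1>\alpha$, we get
\[
c_1M\le\Psi(x)+c_3\delta^{\beta_1-\alpha}M .
\]
Now fix $\delta$ with $c_3\delta^{\beta_1-\alpha}\le c_1/2$. Then $\mu\le\Lambda\delta^{-\beta_2}$ and
$tS(t,x)\le e^\mu M\lesssim\Psi(x)\lesssim\psi(|x|)$. Together with $S\le1$, this is the upper bound. \qed

\section{Small time estimates}\label{s:4}

\begin{thm}\label{t:small}
Let $\kappa\in\sK^0_\alpha(\psi,\Lambda)$ and $T>0$. For $0<t\le T$ and $x,y\in\R^d_0$, the expression
\[
\Big(1\wedge\frac{\psi(|x|)}t\Big)\Big(1\wedge\frac{\psi(|y|)}t\Big)
\bigg[e^{-\lambda t/\psi(|x|\vee|y|)}\,\wt q(t,x,y)+\frac{t^2}{(\psi^{-1}(t)\vee|x-y|)^{d+2\alpha}}\bigg]
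\]
is, up to a constant factor, an upper bound for $p(t,x,y)$ when
$\lambda=\lambda_1:=2^{-\beta_2}\Lambda^{-2}/3$, and a lower bound when $\lambda=\lambda_2:=\Lambda$.
\end{thm}

\pf Assume $|x|\le|y|$. Put $\rho:=\psi^{-1}(t)$ and $N:=t^2(\rho\vee|x-y|)^{-d-2\alpha}$. By
Proposition \ref{p:S-small}, it suffices to compare $Q:=p(t,x,y)/(S(t,x)S(t,y))$ with the square
bracket. On all of $\R^d_0$ we have
\begin{equation}\label{e:kappa}
\frac1{\Lambda\psi(|z|)}-1\le\kappa(z)\le\frac\Lambda{\psi(|z|)}+\Lambda .
\end{equation}

\emph{Upper bound.} By \eqref{e:U} and \eqref{e:kappa},
\[
Q\lesssim\int_{\R^d}\wt q(t,x,z)\,e^{-t/(3\Lambda\psi(|z|))}\,\wt q(t,z,y)\,dz .
\]
On $|z|\le2|y|$ the exponential is at most $e^{-\lambda_1t/\psi(|y|)}$. By \eqref{e:CK}, this region
contributes $\lesssim e^{-\lambda_1t/\psi(|y|)}\,\wt q(t,x,y)$.

On $|z|>2|y|$ we have $|z|>|x-y|$ and $\wt q(t,x,z)\,\wt q(t,z,y)\lesssim t^2|z|^{-2d-2\alpha}$. For
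$|z|\le\rho$ we have $t/\psi(|z|)\ge\Lambda^{-1}(\rho/|z|)^{\beta_1}$, so the exponential is
$\lesssim(1\wedge|z|/\rho)^{2d+2\alpha}$. This region therefore contributes at most a constant times
\[
t^2\int_{|z|>|x-y|}(\rho\vee|z|)^{-2d-2\alpha}\,dz\lesssim N .
\]

\emph{Lower bound.} Corollary \ref{c:general} and \eqref{e:kappa} give
$Q\gtrsim e^{-\Lambda t/\psi(|y|)}\,\wt q(t,x,y)$. It remains to show that $Q\gtrsim N$. Note that
$t\le(\Lambda\vee T)\rho^\alpha$; this follows from \eqref{e:psi} if $\rho\le1$, and is trivial
otherwise. Hence $a_t\lesssim\rho$ and $N\lesssim\wt q(t,x,y)$.

If $|y|>\rho$, the bound just proved gives $Q\gtrsim\wt q(t,x,y)\gtrsim N$. If $|y|\le\rho$, restrict
\eqref{e:L} to $|z|>\rho+4a_t$, where $t\kappa_t^*(z)\le\Lambda+\Lambda T$. This gives
\[
Q\gtrsim t^2\int_{|z|>\rho+4a_t}|z|^{-2d-2\alpha}\,dz\asymp t^2\rho^{-d-2\alpha}\ge N .
\]
\qed

\section{Key proposition for large time estimates}\label{s:5}

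In the rest of the paper $\kappa\in\sK_\alpha(\psi,\Lambda)$. By \eqref{e:psi},
\begin{equation}\label{e:tail}
\kappa(z)\le\Lambda^2|z|^{-\beta_1}\ \text{ for }|z|\ge1,\qquad\text{and so}\qquad
t\,\overline\kappa(a_t)\le\Lambda^2\ \text{ for }t\ge1 .
\end{equation}
Define $\phi(t):=t$ for $0<t\le1$, and for $t\ge1$ let
\[
\phi(t):=\begin{cases}1&\text{if }d>\alpha,\\ t^{(\alpha-1)/\alpha}&\text{if }d=1<\alpha,\\
\Log t&\text{if }d=1=\alpha.\end{cases}
\]
Then $\phi$ is non-decreasing and $\phi(t)/t$ is non-increasing. The next result says that
$\ell(x):=\phi(1\vee|x|^\alpha)$ is almost invariant.

\begin{prop}\label{p:key}
There is $R_1=R_1(d,\alpha,\beta_1,\beta_2,\Lambda)$ such that, uniformly in $t\ge0$,
\[
\ell\,\1_{B(0,R_1)^c}\lesssim P_t\ell\lesssim\ell .
\]
\end{prop}

\pf Let $h(x)$ be $1$, $|x|^{\alpha-1}$ or $\log|x|$ in the three cases. By \eqref{e:power} and the
remarks after it, $Lh=0$ on $\R^d_0$. Pick $0<\eps<1\wedge(\beta_1-\alpha)$ such that
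$\gamma:=(\alpha-d)_+-\eps\notin\{0,\alpha-d\}$, and set
\[
f_\pm(x):=h(x)\pm|x|^\gamma/c(\gamma).
\]
Then $Lf_\pm=\pm|x|^{\gamma-\alpha}$ on $\R^d_0$, and $f_\pm/\ell\to1$ at infinity. Take $R_0\ge2$ so
large that the smooth functions $g_\pm:=\eta_{R_0}f_\pm$ are non-negative. The differences
$g_\pm-f_\pm$ are integrable and have compact support. So by \eqref{e:tail} and the choice of $\eps$,
\[
(L-\kappa)g_\pm(x)=\pm|x|^{\gamma-\alpha}+O(|x|^{-d-\alpha})+O(|x|^{-\beta_1}\ell(x))
=\pm|x|^{\gamma-\alpha}(1+o(1))
\]
as $|x|\to\infty$. Also, $(L-\kappa)g_\pm$ is locally bounded. Both statements are uniform over the
class of potentials. Hence $\pm(L-\kappa)g_\pm\ge-c_1\1_B$ for a fixed ball $B$, and \eqref{e:D2} gives
\begin{equation}\label{e:gpm}
P_tg_+\ge g_+-c_1U,\qquad P_tg_-\le g_-+c_1U,\qquad\text{where }U:=\int_0^\infty P_s\1_B\,ds .
\end{equation}

Since $\kappa\ge1/\Lambda$ on $B(0,1)\setminus\{0\}$ and $1-e^{-v}\ge v/2$ on $[0,1]$, we have
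\[
1-P_11(x)\ge\frac1{2\Lambda}\int_0^1\P_x(|Y_s|<1)\,ds\ge c_2\1_B(x).
\]
Therefore $c_2U\le\int_0^\infty(P_s1-P_{s+1}1)\,ds\le1$. If $d\le\alpha$, then $\ell\to\infty$ at
infinity. If $d>\alpha$, then $U(x)\lesssim\int_B|x-z|^{\alpha-d}dz\to0$ by \eqref{e:free}. In every
case, $U$ is bounded and $U=o(\ell)$.

As $g_\pm\lesssim\ell\lesssim1+g_-$, \eqref{e:gpm} yields $P_t\ell\lesssim1+g_-+U\lesssim\ell$
everywhere, and $P_t\ell\gtrsim g_+-c_1U\ge\ell/2$ outside a large ball. \qed

\section{Large time estimates}\label{s:6}

\begin{thm}\label{t:large}
Let $\kappa\in\sK_\alpha(\psi,\Lambda)$, and define $H_t$ by \eqref{e:H} with $\psi(|z|)$ in place of
$|z|^\beta$. Then $p(t,x,y)\asymp H_t(x)H_t(y)\,\wt q(t,x,y)$ for all $t\ge1$ and $x,y\in\R^d_0$.
\end{thm}

Let $\theta(z):=\psi(|z|)$ for $0<|z|\le1$ and $\theta(z):=|z|^\alpha$ for $|z|>1$. By \eqref{e:psi},
$\theta(z)\asymp\psi(|z|)\wedge|z|^\alpha$. Put
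\[
W(t,z):=\frac{\phi(\theta(z))}{\phi(t\vee\theta(z))},\qquad t\ge0 .
\]

\begin{lem}\label{l:S-all}
We have $S(t,x)\asymp W(t,x)$ for all $t>0$ and $x\in\R^d_0$.
\end{lem}

\pf For $t\le1$ this is Proposition \ref{p:S-small}. We claim that if $s\ge1$ and
$\ell\,\1_{B(0,R_1)^c}\lesssim f\lesssim\ell$, then
\begin{equation}\label{e:Pf}
P_sf(x)\asymp S(s,x)\,\phi(s\vee|x|^\alpha).
\end{equation}
Indeed, $\phi(uv)\lesssim v^{1/2}\phi(u)$ for $u,v\ge1$, so
$\ell(z)\lesssim\phi(s\vee|x|^\alpha)(1+s^{-1/\alpha}|z-x|)^{\alpha/2}$. Integrating this against
\eqref{e:one-u} gives the upper bound. For the lower bound, integrate \eqref{e:one-l} over the ball of
radius $a_s$ about $x+(R_1+5a_s)x/|x|$. On this ball $|z|>|x|+R_1+4a_s$ and
$|z-x|\lesssim s^{1/\alpha}$. Hence $f(z)\gtrsim\phi(s\vee|x|^\alpha)$,
$\wt q(s,x,z)\asymp s^{-d/\alpha}$, and $s\kappa_s^*(z)\le\Lambda^2$ by \eqref{e:tail}. This proves
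\eqref{e:Pf}.

Let $t\ge1$. By Proposition \ref{p:key}, \eqref{e:Pf} applies to both sides of the identity
$P_t\ell=P_1(P_{t-1}\ell)$. With Proposition \ref{p:S-small}, we obtain
\[
S(t,x)\,\phi(t\vee|x|^\alpha)\asymp S(1,x)\,\ell(x)\asymp(1\wedge\psi(|x|))\,\ell(x)=\phi(\theta(x)).
\]
Since $t\vee|x|^\alpha=t\vee\theta(x)$, the lemma follows. \qed

\noindent{\bf Proof of Theorem \ref{t:large}.} By Corollary \ref{c:general}, \eqref{e:tail} and Lemma
\ref{l:S-all}, we have $p(t,x,y)\asymp W(t,x)W(t,y)\,\wt q(t,x,y)$ for $t\ge1$. By \eqref{e:psi},
$\phi(\theta(z))$ is comparable to $\psi(|z|)\wedge1$, $\psi(|z|)\wedge|z|^{\alpha-1}$ or
$\psi(|z|)\wedge\Log|z|$ in the three cases. Hence $W(t,z)\asymp H_t(z)$. \qed

\section{Green function estimates}\label{s:7}

\begin{thm}\label{t:green}
Let $\kappa\in\sK_\alpha(\psi,\Lambda)$, and define $F_r$ by \eqref{e:F} with $\psi(|z|)$ in place of
$|z|^\beta$. Then $G(x,y)\asymp F_r(x)F_r(y)$ for all $x,y\in\R^d_0$, where $r=|x-y|$.
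\end{thm}

Assume $|x|\le|y|$, and write
\[
t_0:=r^\alpha,\qquad\sigma:=t_0\vee\theta(y),\qquad w(t):=W(t,x)W(t,y).
\]
If $|y|\le2|x|$, then $\theta(y)\asymp\theta(x)$. Otherwise $r\ge|y|/2$ and $\theta(y)\lesssim t_0$. In
both cases $\sigma\asymp t_0\vee\theta(x)$, and therefore
\begin{equation}\label{e:w}
w(t)\asymp w(t_0)\,\frac{\phi(\sigma)^2}{\phi(t\vee\sigma)^2},\qquad t\ge t_0 .
\end{equation}
Thus $\int_{t_0}^\infty w(t)\,\wt q(t,x,y)\,dt\asymp w(t_0)J$, where
\[
J:=\int_{t_0}^\sigma t^{-d/\alpha}\,dt+\int_\sigma^\infty\frac{\phi(\sigma)^2}{\phi(t)^2}\,t^{-d/\alpha}\,dt .
\]
If $d\ne\alpha$, the last integral is comparable to $\sigma^{1-d/\alpha}$, because
$(t/\sigma)^{(\alpha-d)_+/\alpha}\le\phi(t)/\phi(\sigma)\le t/\sigma$. If $d=1=\alpha$, direct
integration shows that it is comparable to $\Log\sigma$. Hence
\begin{equation}\label{e:J}
J\asymp\begin{cases}r^{\alpha-d}&\text{if }d>\alpha,\\ \sigma^{(\alpha-1)/\alpha}&\text{if }d=1<\alpha,\\
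\Log(\sigma/(r\wedge1))&\text{if }d=1=\alpha,\end{cases}
\qquad\text{and}\qquad J\asymp\int_{t_0}^{2\sigma}t^{-d/\alpha}\,dt\quad\text{if }\sigma\le4 .
\end{equation}

\begin{lem}\label{l:green}
We have $G(x,y)\asymp w(t_0)J$.
\end{lem}

\pf Write $p(t)$ and $\wt q(t)$ for the kernels at $(x,y)$. By Corollary \ref{c:general},
\eqref{e:tail} and Lemma \ref{l:S-all},
\begin{equation}\label{e:pw}
p(t)\lesssim w(t)\wt q(t)\ \text{ for all }t>0,\qquad
p(t)\asymp w(t)\wt q(t)\ \text{ if $t\le2\psi(|y|)$ or $t\ge1$}.
\end{equation}
In particular $\int_{t_0}^\infty p(t)\,dt\lesssim w(t_0)J$. Since $J\gtrsim r^{\alpha-d}$, the upper
bound reduces to showing, for $r>0$, that
\begin{equation}\label{e:short}
\int_0^{t_0}p(t)\,dt\lesssim w(t_0)\,r^{\alpha-d}.
\end{equation}
For this we use that $W\le1$ and that $tW(t,z)$ is non-decreasing in $t$.

\smallskip
Case 1: $|y|\ge1$. The comparison in \eqref{e:pw} holds for all $t$, which gives the lower bound.
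Since $t_0\le2^\alpha\theta(y)$, we have $W(t_0,y)\asymp1$. So for $t\le t_0$,
\[
p(t)\lesssim tW(t,x)r^{-d-\alpha}\le W(t_0,x)r^{-d}\asymp w(t_0)r^{-d},
\]
and \eqref{e:short} follows.

\smallskip
Case 2: $|y|<1$. Now $\sigma\le4$, and $W(t,z)\asymp1\wedge(\theta(z)/t)$ for $t\le4$ and $z=x,y$.
Theorem \ref{t:small} gives, for $t\le t_0$,
\[
p(t)\lesssim\frac{tW(t,x)}{r^{d+\alpha}}\,e^{-\lambda_1t/\theta(y)}+\frac{t^2w(t)}{r^{d+2\alpha}}
\le\frac{W(t_0,x)\,e^{-\lambda_1t/\theta(y)}+w(t_0)}{r^d}.
\]
As $\int_0^{t_0}e^{-\lambda_1t/\theta(y)}dt\lesssim t_0\wedge\theta(y)\asymp t_0W(t_0,y)$, this proves
\eqref{e:short}.

If $t_0\le\theta(y)$, then $\sigma=\psi(|y|)$. The lower bound follows by integrating \eqref{e:pw} over
$[t_0,2\sigma]$ and using \eqref{e:w} and \eqref{e:J}. If $t_0>\theta(y)$, then $J\asymp r^{\alpha-d}$.
Integrating \eqref{e:pw} over $[\theta(y),2\theta(y)]$ then gives
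$G(x,y)\gtrsim\theta(x)\theta(y)r^{-d-\alpha}\asymp w(t_0)r^{\alpha-d}$. \qed

\noindent{\bf Proof of Theorem \ref{t:green}.} By Lemma \ref{l:green}, it suffices to check that
$W(t_0,z)J^{1/2}\asymp F_r(z)$ for $z=x,y$. From the definitions,
\[
W(t_0,z)=\Big(1\wedge\frac{\psi(|z|)\wedge1}{(r\wedge1)^\alpha}\Big)\,m,\qquad
m:=1\wedge\frac{\phi(1\vee|z|^\alpha)}{\phi(1\vee r^\alpha)} .
\]
Recall that $\sigma\asymp r^\alpha\vee\theta(z)$ and $\theta(z)\asymp\psi(|z|)\wedge|z|^\alpha$. For
$d\ne\alpha$ the claim can now be read off from \eqref{e:J}.

For $d=1=\alpha$ we have $m\asymp1\wedge(\Log|z|/\Log r)$, so we need
$mJ\asymp\Log(\theta(z)/(r\wedge1))$. If $r\le1$, then $m\asymp1$ and
$J\asymp\Log(1\vee(\theta(z)/r))\asymp\Log(\theta(z)/r)$. If $r>1$, then $J\asymp\Log(r\vee|z|)$, and so
$mJ\asymp\Log|z|\asymp\Log\theta(z)$. \qed

\end{document}
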